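\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Generalized Ramsey numbers at the linear threshold:\\ $f(n,5,8)$, $f(n,6,12)$, and larger cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which any $p$ vertices span at least $q$ colors. We show that for every $p\ge4$ there is a constant $c_p<1$ with $f(n,p,\binom p2-p+3)=c_pn+o(n)$, and that $c_p\to1$ as $p\to\infty$. We settle the first open case by proving $f(n,6,12)=\frac56n+o(n)$. We also show that $f(n,5,8)\ge\frac67(n-1)+\frac19n^{1/3}$ for large $n$. The upper bounds come from a general packing theorem, which we prove with conflict-free hypergraph matchings.
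\end{abstract}

\section{Introduction}

An edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if any $p$ vertices span at least $q$ colors, and $f(n,p,q)$ is the least number of colors in such a coloring. This function goes back to Erd\H{o}s and Shelah~\cite{E}. Erd\H{o}s and Gy\'arf\'as~\cite{EG} proved that, for fixed $p$, it first becomes linear in $n$ at $q=\binom p2-p+3$. We study this threshold, and write
\[f_p(n)=f\left(n,p,\binom p2-p+3\right).\]
Thus $f_4(n)=f(n,4,5)$, $f_5(n)=f(n,5,8)$ and $f_6(n)=f(n,6,12)$.

The asymptotics of $f_p(n)$ were known in two nontrivial cases. Bennett, Cushman, Dudek, and Pra\l at~\cite{BCDP} proved $f_4(n)=\frac56n+o(n)$. Joos and Mubayi~\cite{JM} gave a second proof using the conflict-free matchings of~\cite{DP,GJKKL}. Gomez-Leos, Heath, Parker, Schwieder, and Zerbib~\cite{GHPSZ} showed that
\[\tfrac67(n-1)\le f_5(n)\le n+o(n),\]
and Bennett, Cushman, and Dudek~\cite{BCD58} then proved $f_5(n)=\frac67n+o(n)$.

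For $p\ge6$, the best bounds we are aware of are those of Bennett, Cushman, and Dudek~\cite{BCD}:
\begin{equation}\label{eq:old}
(1-\pi(p-2))n-o(n)\le f_p(n)\le n+o(n).
\end{equation}
Here $\pi(k)$ is the Brown--Erd\H{o}s--S\'os constant: the largest triple system on $n$ vertices with no $k$ triples on $k+2$ vertices has $(\pi(k)+o(1))n^2$ triples. See~\cite{DP2} for its existence, \cite{BPSWZ,G,GJKKLP,GKLPS} for its known values, and~\cite{CFW} for an extension of such bounds to set-colorings. Since $\pi(k)\ge\frac16$ for all $k$~\cite{BW,GKLO}, the lower coefficient in~\eqref{eq:old} never exceeds $\frac56$. Our main result shows that $f_p(n)/n$ converges. It improves the upper coefficient for every $p\ge6$ and the lower coefficient for all large $p$.

\begin{theorem}\label{thm:main}
For every $p\ge4$ there is a constant $c_p$ such that
\[c_p(n-1)\le f_p(n)\le c_pn+o(n),\]
where the first inequality holds for all $n\ge2p$. Moreover,
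\[1-p^2\,2^{-p^{1/4}/3}\le c_p\le1-p^{-3p}.\]
In particular, $c_p<1$ for all $p\ge4$, and $c_p\to1$ as $p\to\infty$.
\end{theorem}

For $p=6$, the coefficients in~\eqref{eq:old} are $\frac{29}{36}$ and $1$. We find the exact constant in this case. Its value for $p\ge7$ remains open.

\begin{theorem}\label{thm:six}
We have $f(n,6,12)=\frac56n+o(n)$.
\end{theorem}

To prove the upper bounds, we show that a finite colored graph satisfying two local conditions can be packed into a coloring of $K_n$, with a number of colors that can be read off from the graph. This is a colored analogue of a theorem of Glock, Joos, Kim, K\"uhn, Lichev, and Pikhurko~\cite[Theorem 3.1]{GJKKLP}. We deduce convergence from it as Delcourt and Postle~\cite{DP2} did for $\pi(k)$. The idea of letting many small configurations share the pairs they waste is due to Glock~\cite{G} and was applied to colorings in~\cite{BCD58}.

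The main new ingredient concerns sets of $s$ vertices with $s-2$ repeated colors. Such sets can be glued along an edge, or along a vertex and a color, and a valid coloring has none of size $p$. To get $c_p<1$, we build a colored graph in which gluing only produces sizes of the wrong parity. To get $c_p\to1$, we show that saving many colors forces both kinds of gluing to occur many times. They add $s-2$ and $s-1$ vertices respectively, and as these numbers are coprime, the size $p$ is reached.

Finally, we improve the bound $f(n,5,8)\ge\frac67(n-1)$ of~\cite{GHPSZ}, showing that the error term in~\cite{BCD58} must grow polynomially.

\begin{theorem}\label{thm:five}
For all sufficiently large $n$, we have $f(n,5,8)\ge\frac67(n-1)+\frac19n^{1/3}$.
\end{theorem}

Section~\ref{sec:LB} contains the lower bounds. Section~\ref{sec:tool} states the matching theorem of Joos, Mubayi, and Smith, which is the only outside result we rely on. Section~\ref{sec:UB} contains the packing theorem and the upper bounds.

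\section{Lower bounds}\label{sec:LB}

Fix $p\ge4$. Let $G$ be a graph with an edge-coloring $\chi$. For $S\subseteq V(G)$, let $\chi(S)$ be the set of colors on $G[S]$, and put
\[r(S)=e(G[S])-|\chi(S)|,\qquad \sigma(S)=|S|-r(S).\]
We call $r(S)$ the number of \emph{repeats} in $S$. The colored graph is \emph{sparse} if $\sigma(S)\ge2$ whenever $2\le|S|<p$, and $\sigma(S)\ge3$ whenever $|S|=p$. A set $S$ is \emph{tight} if $2\le|S|\le p$ and $\sigma(S)=2$. So a sparse graph has no tight set of size $p$.

Throughout this section, $n\ge2p$ and $\chi$ is a $(p,\binom p2-p+3)$-coloring of $K_n$ with $m$ colors. Equivalently, $\sigma(S)\ge3$ for all $p$-sets $S$. We assume $m\le n$, since otherwise there is nothing to prove. The first lemma adapts an argument from~\cite[Lemma 2.1]{DP2}.

\begin{lemma}\label{lem:sparse}
The coloring $\chi$ is sparse.
\end{lemma}
\begin{proof}
If not, take a largest $S$ with $2\le|S|\le p$ and $\sigma(S)\le1$. Then $3\le|S|<p$. Form a bipartite multigraph between the vertices outside $S$ and the colors, joining $y$ to $c$ once for each edge of color $c$ from $y$ to $S$. It has at least $3(n-|S|)\ge(n-|S|)+m$ edges, so it contains a cycle, possibly of length two.

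Let $Y$ be the set of vertices of $K_n$ on this cycle. The cycle gives $2|Y|$ edges between $S$ and $Y$ in $|Y|$ colors, so $\sigma(S\cup Y)\le1$. By maximality, $|Y|>p-|S|$. Now take a subpath of the cycle with $p-|S|$ vertices of $Y$ and $p-|S|-1$ colors. Adding these vertices to $S$ gives a $p$-set with at least $(|S|-1)+(p-|S|-1)=p-2$ repeats, a contradiction.
\end{proof}

Tight sets $S$ and $T$ are \emph{joined at $x$} if $S\cap T=\{x\}$, $\chi(S)\cap\chi(T)\ne\emptyset$ and $|S\cup T|\le p$. A \emph{cross edge} of two sets $S,T$ is an edge between $S\setminus T$ and $T\setminus S$.

\begin{lemma}\label{lem:glue}
Let $S$ and $T$ be tight sets with $|S\cup T|\le p$.
\begin{enumerate}
\item[(a)] If $|S\cap T|\ge2$, then $S\cap T$ is tight and $\chi(S)\cap\chi(T)=\chi(S\cap T)$.
\item[(b)] If $S$ and $T$ are joined at a vertex, then they have exactly one color in common.
\end{enumerate}
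In both cases $S\cup T$ is tight, and the color of each cross edge occurs only once in $S\cup T$.
\end{lemma}
\begin{proof}
Let $\alpha=|\chi(S)\cap\chi(T)|-|\chi(S\cap T)|$. Let $\beta$ be the number of cross edges minus the number of colors in $\chi(S\cup T)\setminus(\chi(S)\cup\chi(T))$. Both numbers are nonnegative, and
\[2\le\sigma(S\cup T)=4-\sigma(S\cap T)-\alpha-\beta.\]
In case (a) we have $\sigma(S\cap T)\ge2$. In case (b) we have $\sigma(S\cap T)=1$ and $\alpha\ge1$. So equality holds throughout, with $\beta=0$, and with $\alpha=0$ in (a) and $\alpha=1$ in (b).
\end{proof}

\begin{lemma}\label{lem:split}
Let $S$ and $T$ be joined at $x$, with common color $c$. Let $Z\subseteq S\cup T$ be a tight set of size at least $3$ that meets both $S\setminus\{x\}$ and $T\setminus\{x\}$. Then $x\in Z$, and both $Z\cap S$ and $Z\cap T$ are tight and contain the color $c$.
\end{lemma}
\begin{proof}
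By Lemma~\ref{lem:glue}, $r(Z)=r(Z\cap S)+r(Z\cap T)+\iota$, where $\iota=1$ if both parts contain $c$ and $\iota=0$ otherwise. If $x\notin Z$, then $\sigma(Z)=\sigma(Z\cap S)+\sigma(Z\cap T)-\iota$. This is at least $3$, because one part has at least two vertices, and both do when $\iota=1$. Hence $x\in Z$, and $2=\sigma(Z\cap S)+\sigma(Z\cap T)-1-\iota$. This forces both parts to be tight and $\iota=1$.
\end{proof}

For $p\in\{5,6\}$ we count vertex--color pairs, as in~\cite{BCD58,EG,GHPSZ}. Let $d_c(v)$ be the number of edges of color $c$ at $v$. Call $(v,c)$ \emph{missing} if $d_c(v)=0$. Let $\mu$ be the number of missing pairs, and let $\rho=\sum_{v,c}\max\{d_c(v)-1,0\}$. Summing $d_c(v)-1$ over all pairs gives
\begin{equation}\label{eq:count}
nm=n(n-1)-\rho+\mu.
\end{equation}

A \emph{cherry} is a tight triple, that is, a set $\{x,u,v\}$ with $\chi(xu)=\chi(xv)\ne\chi(uv)$. Its \emph{key} is the pair $(x,\chi(uv))$. Two cherries with the same key $(x,c)$ meet only in $x$, since by Lemma~\ref{lem:glue}(a) a common edge at $x$ would have color $c$.

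If the key of $\{x,u,v\}$ is not missing, there is a fourth vertex $y$ with $\chi(xy)=\chi(uv)$. We call $\{x,u,v,y\}$ a \emph{paw}, with \emph{pendant edge} $xy$ and \emph{side edges} $uy,vy$. By sparseness, a paw has exactly two repeats. So it is tight, it contains only one cherry, and the color of each side edge occurs only once in it.

\subsection{Proof of Theorem~\ref{thm:five}}

Let $p=5$. There is no tight $5$-set, so Lemma~\ref{lem:glue} gives the following facts.
\begin{itemize}
\item Distinct cherries have distinct keys, and each edge lies in at most two cherries.
\item A cherry with two vertices in a paw is the cherry of that paw. In particular, pendant edges and side edges lie in no cherry.
\item No edge leaving a paw $S$ has a color in $\chi(S)$. In particular, a paw is determined by any edge of its cherry.
\end{itemize}
Let $\nu$ be the number of paws, and let $\mu_0\le\mu$ be the number of cherries whose key is missing. Then $\rho\le\nu+\mu_0$. The cherries of the paws cover $3\nu$ edges. There are at least $\nu/2$ pendant edges, because keys are distinct. The remaining cherries cover at least $3\mu_0/2$ edges. These three sets of edges are disjoint, so $7\nu+3\mu_0\le n(n-1)$. With~\eqref{eq:count}, this gives
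\begin{equation}\label{eq:five}
nm\ge\tfrac67n(n-1)+\tfrac37\mu\qquad\text{and}\qquad\nu\ge n(n-1)-nm.
\end{equation}
So far the argument is close to that of~\cite{BCD58}. The gain comes from the next lemma.

\begin{lemma}\label{lem:paws}
We have $\nu\le\mu^{3/2}$.
\end{lemma}
\begin{proof}
In a paw labeled as above, $\chi(uy)$ is missing at $x$ and $v$, and $\chi(vy)$ is missing at $x$ and $u$. Let $\mu_c$ be the number of vertices at which $c$ is missing. Call $c$ \emph{heavy} if $\mu_c>\sqrt\mu$, and \emph{light} otherwise. There are at most $\sqrt\mu$ heavy colors.

If a side edge of a paw has a light color $c$, then $c$ is missing at both ends of some edge of its cherry. So there are at most $\sum_{c\text{ light}}\binom{\mu_c}2\le\mu^{3/2}/2$ such paws.

Any other paw is determined by the missing pair $(v,\chi(uy))$ and the heavy color $\chi(vy)$. Indeed, side edges lie in no cherry, so these data determine first $y$ and then $u$, and the edge $uv$ determines the paw. Exchanging $u$ and $v$ gives a second such description. So there are at most $\mu^{3/2}/2$ of these paws as well.
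\end{proof}

Suppose that $m<\frac67(n-1)+\frac19n^{1/3}$. By~\eqref{eq:five}, $\mu<\frac7{27}n^{4/3}$ and $\nu\ge(\frac17-o(1))n^2$. Since $(7/27)^{3/2}<0.133<1/7$, this contradicts Lemma~\ref{lem:paws} for large $n$. \qed

\subsection{The lower bound in Theorem~\ref{thm:six}}

\begin{lemma}\label{lem:sixLB}
If $p=6$, then $m\ge\frac56(n-1)$.
\end{lemma}
\begin{proof}
Call two cherries adjacent if they share an edge, and consider a component of the resulting graph on cherries. List its cherries so that each one after the first is adjacent to an earlier one. Their union grows by at most one vertex at a time, and it stays tight by Lemma~\ref{lem:glue}. So the full union $U$ is tight and has size $s\le5$. Each new vertex brings two new edges, so the cherries of the component cover at least $2s-3$ edges. Different components cover disjoint sets of edges.

If $d_c(v)\ge2$, then all cherries formed by two edges of color $c$ at $v$ lie in one component. Charge $d_c(v)-1$ to that component. The total charge is $\rho$. By sparseness, each color class in $U$ is a forest. In a tree with $k$ edges, the numbers $\deg(v)-1$ sum to $k-1$. Hence the component receives at most $r(U)=s-2$.

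We claim that if $s\ge4$, then some cherry of the component has a missing key that belongs to no other cherry. Take adjacent cherries $Z_1,Z_2$, with (distinct) keys $(x_1,c_1)$ and $(x_2,c_2)$, and let $D=Z_1\cup Z_2$. Suppose that neither key is missing, say $\chi(x_iy_i)=c_i$. A paw contains only one cherry, so $y_1,y_2\notin D$. The edges $x_1y_1$ and $x_2y_2$ are distinct because the keys are. Thus $D\cup\{y_1,y_2\}$ has at least four repeats on at most six vertices, which is impossible.

So we may assume that $(x_1,c_1)$ is missing. Let $Z\ne Z_1$ be a cherry with this key. Then $Z\cap Z_1=\{x_1\}$. If $Z\cap D=\{x_1\}$, then $Z\cup D$ is a tight $6$-set. Otherwise $Z\cap D$ is an edge at $x_1$, and it has color $c_1$ by Lemma~\ref{lem:glue}(a). Both are impossible, which proves the claim.

Subtract one from the charge of each component with $s\ge4$. By the claim, we subtract at most $\mu$ in total. The remaining charge of a component is at most $1,1,2$ for $s=3,4,5$, which is at most $(2s-3)/3$ in each case. Therefore $\rho-\mu\le\frac13\binom n2$, and~\eqref{eq:count} completes the proof.
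\end{proof}

\subsection{The lower bound for large $p$}

Here we prove that
\begin{equation}\label{eq:large}
m\ge n-1-p^2\,2^{-p^{1/4}/3}\,n.
\end{equation}
Let $h=\lfloor(p/36)^{1/4}\rfloor$ and $t=6h^2$, so that $t^2\le p$. If $h<6$, the right side of~\eqref{eq:large} is negative, so assume $h\ge6$. An edge is \emph{linked at $x$} if it is a cross edge of two sets $S,T$ that are joined at $x$ and satisfy $|S\cup T|\le t$. We bound the number of linked edges from both sides.

\begin{lemma}\label{lem:few}
There are at most $p^2n^2/2$ pairs $(x,uv)$ such that $uv$ is linked at $x$.
\end{lemma}
\begin{proof}
A \emph{petal on $uv$} is a tight set $Z\supsetneq\{u,v\}$ of size at most $t$ such that $\chi(uv)$ occurs only once in $Z$ and no tight set lies strictly between $\{u,v\}$ and $Z$. A \emph{flag of order $s$} is a triple $(Z,uv,x)$, where $Z$ is a petal on $uv$ of size $s$ and $x\in Z\setminus\{u,v\}$.

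Suppose that $uv$ is linked at $x$ through $S$ and $T$. Take a minimal tight $Z$ with $\{u,v\}\subsetneq Z\subseteq S\cup T$. By Lemmas~\ref{lem:glue} and~\ref{lem:split}, $(Z,uv,x)$ is a flag. So it suffices to count flags.

Call a flag $(Z,uv,x)$ of order $s$ \emph{rich} if there are at least $p$ petals of size $s$ on $uv$, and at least $p$ flags $(Z',u'v',x)$ of order $s$ with $\chi(u'v')=\chi(uv)$. The number of flags that are not rich is at most
\[\sum_{s=3}^t\left(p(s-2)\binom n2+pnm\right)\le\sum_{s=3}^t\frac{psn^2}2\le\frac{p^2n^2}2.\]
It remains to show that there is no rich flag. Suppose that $(Z,uv,x)$ is one, of order $s$, and let $c=\chi(uv)$. The numbers $s-2$ and $s-1$ are coprime and $p-s\ge(s-2)(s-3)$. So there are integers $0\le i,j<p$ with
\[p=s+i(s-2)+j(s-1).\]

Choose $i$ further petals of size $s$ on $uv$. By Lemma~\ref{lem:glue}(a), any two petals of size $s$ on $uv$ meet exactly in $\{u,v\}$. Adding the chosen petals to $Z$ one at a time, we obtain a tight set $U$ of size $s+i(s-2)$ in which $c$ occurs only on $uv$.

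Next choose $j$ further flags of order $s$ with vertex $x$ and color $c$, and let $Y_1,\dots,Y_j$ be their petals. Any two of $Z,Y_1,\dots,Y_j$ meet only in $x$. Otherwise, by Lemma~\ref{lem:glue}(a), their intersection would be a tight set containing $x$ and an edge of color $c$, and the two flags would coincide. Likewise $Y_k\cap U=\{x\}$, since otherwise $Y_k\cap U$ would contain an edge of color $c$, which must be $uv\subseteq Z$. Adding $Y_1,\dots,Y_j$ to $U$ one at a time and using Lemma~\ref{lem:glue}(b), we reach a tight $p$-set. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:many}
Let $x$ be a vertex, and let $W$ be a set of more than $m$ other vertices. Then there is $u\in W$ such that $uv$ is linked at $x$ for at least $2^h$ vertices $v\in W$.
\end{lemma}
\begin{proof}
Define \emph{clusters} recursively: each pair $\{x,y\}$ is a cluster, and the union of two clusters joined at $x$ is a cluster. Clusters are tight, and they have the following properties.
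\begin{enumerate}
\item[(K1)] A tight subset of a cluster that contains $x$ is a cluster.
\item[(K2)] For $k\ge2$, a cluster of size more than $k$ contains a cluster of size between $k/2+1$ and $k$.
\end{enumerate}
The first follows from Lemma~\ref{lem:split} by induction. For the second, pass repeatedly to the larger of the two parts.

For $W'\subseteq W$, let $\Phi(W')$ be the set of colors that occur in clusters of size at most $6h$ inside $W'\cup\{x\}$. We have $|\Phi(W)|<|W|$, and by passing to a subset we may assume that $W$ is minimal with this property. Then $|\Phi(W\setminus\{y\})|\ge|W|-1\ge|\Phi(W)|$, so $\Phi(W\setminus\{y\})=\Phi(W)$ for every $y\in W$. From now on, all clusters lie in $W\cup\{x\}$.
\begin{enumerate}
\item[(K3)] Let $T$ be a cluster of size at most $t$ in which a color $c\in\Phi(W)$ occurs exactly once. Then there is an inclusion-minimal cluster $A$ containing the color $c$ such that $|A|\le6h$ and $A\cap T=\{x\}$.
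\end{enumerate}
To see this, let $y\ne x$ be an end of the edge of color $c$ in $T$. Since $c\in\Phi(W\setminus\{y\})$, there is a minimal cluster $A$ of size at most $6h$ that contains $c$ and avoids $y$. Then $c\notin\chi(A\cap T)$, so $A\cap T=\{x\}$ by Lemma~\ref{lem:glue}(a).

We now build a binary tree of depth $h$. A node at depth $i$ consists of clusters $R\subseteq T$ with
\[3\le|R|\le3h+3i\qquad\text{and}\qquad|T|\le5+i(6h-1),\]
together with two colors of $\chi(R)$, its \emph{exits}, each of which occurs exactly once in $T$. For $i\le h$ these bounds give $|T|\le t$ and $|R|\le6h$, so the exits lie in $\Phi(W)$.

To find the root, apply (K3) to a pair $\{x,y\}$ and take the union. If the union has only three vertices, apply (K3) again to the color of its cross edge. This gives a cluster of size at least $4$, and by (K2) a cluster $T_0$ of size $4$ or $5$. The two parts of $T_0$ have at least two cross edges. Take $R=T=T_0$, with the colors of two cross edges as exits.

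A node $(R,T)$ at depth less than $h$ has one child $(R',T')$ for each exit $c$. Take $A$ from (K3) and put $T'=T\cup A$.
\begin{itemize}
\item If $|A|\le4$, put $R'=R\cup A$. As exits take the colors of two cross edges of $R$ and $A$.
\item If $5\le|A|\le3h$, put $R'=A$. If $|A|>3h$, let $R'\subseteq A$ be a cluster of size between $3h/2+1$ and $3h$. In both cases $\binom{|R'|-1}2\ge|A|$, where we use $h\ge6$. The tight set $R'$ has $\binom{|R'|-1}2+1$ colors, and at most $r(A)=|A|-2$ colors are repeated in $A$. So at least three colors of $R'$ occur only once in $A$. As exits take two of them other than $c$.
\end{itemize}
By Lemma~\ref{lem:glue}(b), the new exits occur exactly once in $T'$ and do not occur in $T$.

Consider a branch $T_0\subset\dots\subset T_h$, where $T_j=T_{j-1}\cup A_j$ is obtained from the exit $c_j$. We claim that
\begin{equation}\label{eq:branch}
\text{every tight set $Z$ with $T_i\subsetneq Z\subseteq T_h$ contains $A_{i+1}$.}
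\end{equation}
Let $j>i$ be least such that $Z$ meets $A_j\setminus\{x\}$. Then $Z\cap T_{j-1}=T_i$, and $Z\cap T_j$ is tight. By Lemma~\ref{lem:split}, $c_j\in\chi(T_i)$, and $Z\cap A_j$ is a tight set containing $c_j$. The first fact forces $j=i+1$, since otherwise $c_j\notin\chi(T_{j-2})\supseteq\chi(T_i)$. The second gives $Z\cap A_j=A_j$, by (K1) and the minimality of $A_j$. This proves~\eqref{eq:branch}.

Now take two branches ending in $T_h$ and $T_h'$. Suppose that they separate after $T_i$, using exits $c\ne c'$ and clusters $A,A'$. If the tight set $T_h\cap T_h'$ is larger than $T_i$, then it contains $A'$ by~\eqref{eq:branch}. Applying~\eqref{eq:branch} to $T_i\cup A'\subseteq T_h$ then gives $A\subseteq A'$. So $A'$ shares both $c$ and $c'$ with $T_i$, contrary to Lemma~\ref{lem:glue}(b). Hence $T_h\cap T_h'=T_i$.

It follows that the sets $A_h\setminus\{x\}$ of the $2^h$ branches are pairwise disjoint. Fix $u\in T_0\setminus\{x\}$. For each branch and each $v\in A_h\setminus\{x\}$, the edge $uv$ is a cross edge of $T_{h-1}$ and $A_h$, so it is linked at $x$.
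\end{proof}

For each $x$, start with $W=V(K_n)\setminus\{x\}$ and repeatedly delete the vertex given by Lemma~\ref{lem:many}. This shows that at least $(n-1-m)2^h$ edges are linked at $x$. By Lemma~\ref{lem:few}, $n-1-m\le p^22^{-h-1}n$. Since $h+1\ge p^{1/4}/3$, we obtain~\eqref{eq:large}.

\section{Conflict-free hypergraph matchings}\label{sec:tool}

We use a theorem of Joos, Mubayi, and Smith~\cite{JMS}, which combines the two coloring stages of~\cite{BCDP,GHPSZ,JM} in one statement.

For a hypergraph $\mH$, write $\Delta(\mH)$ for its maximum degree, $\Delta_j(\mH)$ for the largest number of edges containing $j$ given vertices, and $\mH^{(j)}$ for its set of edges of size $j$.

Let $P,Q,R$ be disjoint sets. Let $\mH_1$ be a nonempty hypergraph whose edges consist of $k_1$ vertices of $P$ and $k_2$ vertices of $Q$. Let $\mH_2$ be a nonempty hypergraph whose edges consist of one vertex of $P$ and $k_3$ vertices of $R$. Let $\delta$ be the minimum $\mH_2$-degree of a vertex of $P$. Given $d$ and $\eps$, the conditions on these hypergraphs are as follows.
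\begin{enumerate}
\item[(H0)] $d^\eps\le|P|\le|P\cup Q|\le\exp(d^{\eps^3})$.
\item[(H1)] $\Delta(\mH_1)\le d$, and each vertex of $P$ has $\mH_1$-degree at least $(1-d^{-\eps})d$.
\item[(H2)] $\Delta_2(\mH_1)\le d^{1-\eps}$.
\item[(H3)] Each vertex of $R$ has $\mH_2$-degree at most $d^{\eps^4}\delta$.
\item[(H4)] A vertex of $P$ and a vertex of $R$ lie together in at most $d^{-\eps}\delta$ edges of $\mH_2$.
\end{enumerate}

Let $\mC$ be a family of subsets of $\mH_1$, and let $\mD$ be a family of subsets of $\mH_1\cup\mH_2$. Their members are called \emph{conflicts}. For $x\in P$, let $\mD_x^{(j_1,j_2)}$ consist of the members of $\mD$ with $j_1$ edges of $\mH_1$ and $j_2$ edges of $\mH_2$, one of the latter containing $x$. Given $\ell$, we require the following for all distinct $x,y\in P$, all $0\le j_1\le\ell$ and all $2\le j_2\le\ell$.
\begin{enumerate}
\item[(C1)] $2\le|C|\le\ell$ for all $C\in\mC$.
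\item[(C2)] $\Delta(\mC^{(j)})\le\ell d^{j-1}$ for $2\le j\le\ell$.
\item[(C3)] $\Delta_{j'}(\mC^{(j)})\le d^{j-j'-\eps}$ for $2\le j'<j\le\ell$.
\item[(C4)] $\Delta(\mC^{(2)})\le d^{1-\eps}$.
\item[(D1)] $2\le|D\cap\mH_2|\le|D|\le\ell$ for all $D\in\mD$.
\item[(D2)] $|\mD_x^{(j_1,j_2)}|\le d^{j_1+\eps^4}\delta^{j_2}$.
\item[(D3)] For $1\le j'\le j_1$, any $j'$ edges of $\mH_1$ lie in at most $d^{j_1-j'-\eps}\delta^{j_2}$ members of $\mD_x^{(j_1,j_2)}$.
\item[(D4)] $|\mD_x^{(j_1,j_2)}\cap\mD_y^{(j_1,j_2)}|\le d^{j_1-\eps}\delta^{j_2}$.
\end{enumerate}
Our (C4) implies both of the conditions on conflicts of size two in~\cite{JMS}.

\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{JMS}}]\label{thm:JMS}
For all $k_1,k_2,k_3\ge1$ and $\ell\ge2$, there is $\eps_0>0$ such that for every $\eps\in(0,\eps_0)$ and all sufficiently large $d$ the following holds. If all the conditions above are satisfied, then $\mH_1\cup\mH_2$ has a matching that covers $P$ and contains no member of $\mC\cup\mD$.
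\end{theorem}

\section{Upper bounds}\label{sec:UB}

Fix $p\ge4$. A \emph{gadget} is a nonempty sparse edge-colored graph $G$ without isolated vertices in which every tight set of size at least $3$ is a clique. The \emph{points} of $G$ are its vertices and its colors. Let $\mT$ consist of the edges of $G$ and its tight sets of size at least $3$. The following pairs of points are \emph{reserved}:
\begin{itemize}
\item the edges of $G$;
\item the pairs $\{w,c\}$ with $w\in S$ and $c\in\chi(S)$ for some $S\in\mT$;
\item the pairs $\{c,c'\}\subseteq\chi(S)$ for some $S\in\mT$ with $|S|\le p-3$.
\end{itemize}
Let $e$, $a$ and $b$ be the numbers of reserved pairs of these three kinds, and put
\[\gamma(G)=\max\left\{\frac a{2e},\ \sqrt{\frac be}\right\}.\]
All of our upper bounds follow from the next result.

\begin{theorem}\label{thm:pack}
For every gadget $G$, we have $f_p(n)\le\gamma(G)n+o(n)$.
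\end{theorem}

\subsection{Proof of Theorem~\ref{thm:pack}}

Let $\gamma=\gamma(G)$, and let $g\ge3$ be the number of points of $G$. Implied constants depend only on $G$ and $p$. Choose $\ell\ge\binom p2$ large in terms of $G$ and $p$. Then choose $\eps<\min\{\eps_0,1/(2g)\}$, where $\eps_0$ is given by Theorem~\ref{thm:JMS} for $(k_1,k_2,k_3)=(e,a+b,2)$. Take disjoint palettes $C_1$ and $C_2$ of sizes
\[m_1=\lceil\gamma n\rceil+1\qquad\text{and}\qquad m_2=\lceil n^{1-\eps^4/(2\ell)}\rceil.\]

We first define the hypergraphs. Let $P=E(K_n)$. Let $Q$ consist of the pairs $\{v,c\}$ with $v\in V(K_n)$ and $c\in C_1$, and of the pairs of colors from $C_1$. Let $R$ consist of the pairs $\{v,c\}$ with $v\in V(K_n)$ and $c\in C_2$.

An \emph{embedding} maps the vertices of $G$ injectively into $V(K_n)$ and its colors injectively into $C_1$. The edges of $\mH_1$ are the images of the set of reserved pairs under embeddings. For each such edge, fix one embedding that gives it, so that the edge carries a colored copy of $G$. The edges of $\mH_2$ are the sets $\{uv,\{u,c\},\{v,c\}\}$ with $c\in C_2$, and such an edge carries $uv$ in color $c$. A matching that covers $P$ thus defines a coloring of $K_n$ with at most $m_1+m_2=\gamma n+o(n)$ colors.

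Every point lies in a reserved pair, so $|\mH_1|=\Theta(n^g)$. By symmetry, pairs of the three kinds have $\mH_1$-degrees
\[d:=\frac{e|\mH_1|}{\binom n2},\qquad\frac{a|\mH_1|}{nm_1}\le d,\qquad\frac{b|\mH_1|}{\binom{m_1}2}\le d,\]
where the inequalities follow from the definition of $\gamma$. Thus $d=\Theta(n^{g-2})$, which gives $d=\Omega(n)$ and $d^\eps=O(n^{1/2})$. Two distinct pairs span at least three points, so $\Delta_2(\mH_1)=O(d/n)$. In $\mH_2$ we have $\delta=m_2$, the degrees in $R$ equal $n-1$, and the codegrees are at most $1$. So (H0)--(H4) hold for large $n$.

Next we define the conflicts. For a set $F$ of colored edges, let $\mathrm{pt}(F)$ be the set of its vertices and colors, and put $\sigma(F)=|\mathrm{pt}(F)|-|F|$. If $F$ is a nonempty set of edges of $G$ whose vertex set $S$ has size at most $p$, then $\sigma(F)\ge\sigma(S)$. Hence
\begin{equation}\label{eq:piece}
\sigma(F)\ge2,\quad\text{and equality implies }S\in\mT.
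\end{equation}
Call a matching $\{h_1,\dots,h_j\}\subseteq\mH_1\cup\mH_2$ with $j\ge2$ \emph{bad} if there are nonempty sets $F_i$ of colored edges carried by $h_i$ whose union $F$ has the following properties: it has at most $p$ vertices, $\sigma(F)\le2$, and no color of $C_2$ occurs exactly once in $F$. We call $(F_1,\dots,F_j)$ a \emph{witness}. The $F_i$ are disjoint, so $j\le\binom p2$. Let $\mC$ consist of the inclusion-minimal bad matchings that lie in $\mH_1$, and let $\mD$ consist of the other inclusion-minimal bad matchings. Then (C1) and (D1) hold.

For (C4), let $(F_1,F_2)$ be a witness for $\{h_1,h_2\}\in\mC$. Then
\[2\ge\sigma(F_1)+\sigma(F_2)-|\mathrm{pt}(F_1)\cap\mathrm{pt}(F_2)|.\]
So $F_1$ and $F_2$ share at least two points. Suppose that they share exactly two. By~\eqref{eq:piece}, both vertex sets are copies of members of $\mT$. If the shared points are both colors, then the two vertex sets are disjoint and each has size at least $3$, so each has size at most $p-3$. In all cases the shared pair is reserved in both copies, which is impossible in a matching. Hence the copies share at least three points, and $\Delta(\mC^{(2)})=O(d/n)$.

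The other conditions follow from one count. Fix a set $I$ of edges of $\mH_1$ and a set $X$ of at most four vertices of $K_n$. Consider conflicts that contain $I$, have $j_1$ edges in $\mH_1$ and $j_2$ edges in $\mH_2$, and have a witness with
\[X\subseteq\mathrm{pt}(F)\qquad\text{and}\qquad\sigma(F_I)+|X\setminus\mathrm{pt}(F_I)|\ge\kappa,\]
where $F_I=\bigcup_{h_i\in I}F_i$. We claim that their number is
\begin{equation}\label{eq:master}
O\left(d^{j_1-|I|}\,n^{j_2+2-\kappa}\right).
\end{equation}
There are $O(1)$ choices for $F_I$. The number of points of $F$ outside $\mathrm{pt}(F_I)\cup X$ is at most $2+|F|-|F_I|-\kappa$. Each can be chosen in $O(n)$ ways, and then there are $O(1)$ choices for the witness. The witness determines the edges from $\mH_2$. By~\eqref{eq:piece}, each remaining edge $h_i\in\mH_1\setminus I$ can be chosen in $O(n^{g-|\mathrm{pt}(F_i)|})=O(dn^{-|F_i|})$ ways. The sizes of these $F_i$ sum to $|F|-|F_I|-j_2$, which gives~\eqref{eq:master}.

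We apply~\eqref{eq:master} as follows, noting that $n^{j_2}\le n^{\eps^4/2}\delta^{j_2}$.
\begin{itemize}
\item For (C2), take $|I|=1$, $X=\emptyset$ and $\kappa=2$, and use that $\ell$ is large.
\item For (C3), the set $I$ is a proper subset of the conflict with $|I|\ge2$. By minimality $\sigma(F_I)\ge3$, so we may take $X=\emptyset$ and $\kappa=3$.
\item For (D2), take $I=\emptyset$, let $X$ consist of the two ends of $x$, and take $\kappa=2$.
\item For (D3), let $X$ consist of the two ends of $x$. We may take $\kappa=3$. For $|I|\ge2$ this follows from minimality. For $I=\{h_i\}$, it could fail only if $\sigma(F_i)=2$ and $X\subseteq\mathrm{pt}(F_i)$. Members of $\mT$ are cliques, so then $x\in h_i$. This is impossible, as $x$ also lies in an $\mH_2$-edge of the conflict.
\item For (D4), take $I=\emptyset$, let $X$ consist of the ends of $x$ and $y$, and take $\kappa=3$.
\end{itemize}

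Theorem~\ref{thm:JMS} now gives a matching that covers $P$ and contains no bad matching. Suppose that the resulting coloring has a $p$-set $S$ with $r(S)\ge p-2$. Let $F$ be the set of edges in $S$ whose color is repeated in $S$. Then $F$ has at least $p-2$ repeats on at most $p$ vertices, so $\sigma(F)\le2$. Since $G$ is sparse, $F$ is not carried by a single edge of the matching. So the edges that carry $F$ form a bad matching, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Define $c_p=\inf_{N\ge2p}f_p(N)/(N-1)$. Then $f_p(n)\ge c_p(n-1)$ for $n\ge2p$. Fix $N\ge2p$ and let $M=f_p(N)$. If $M\le N$, then by Lemma~\ref{lem:sparse} an optimal coloring of $K_N$ is a gadget. It has $e=\binom N2$, $a\le NM$ and $b\le\binom M2$, so $\gamma\le M/(N-1)$. If $M>N$, then a single edge is a gadget with $\gamma=1\le M/(N-1)$. By Theorem~\ref{thm:pack}, $\limsup f_p(n)/n\le c_p$. Hence $f_p(n)=c_pn+o(n)$, and the lower bound on $c_p$ follows from~\eqref{eq:large}.

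It remains to construct a gadget with $\gamma\le1-p^{-3p}$. Let $G_0$ be a cherry if $p$ is even and a paw if $p$ is odd, viewed as a colored complete graph. Then $|V(G_0)|$ and $p$ have different parities.

In the current graph, call a pair $(w,c)$ \emph{wasted} if no edge at $w$ has color $c$, but $w\in S$ and $c\in\chi(S)$ for some tight set $S$. While some wasted pair $(w,c)$ has not been served, we \emph{serve} it as follows. Add a \emph{couple} of new vertices $y,y'$. Give $yy'$ the color $c$, give $wy$ and $wy'$ a common new color, and give every other new edge a new color of its own. The graph stays complete, and $\{w,y,y'\}$ is a cherry with key $(w,c)$. No old vertex becomes incident with an old color that it did not see before. Call a set \emph{rooted} if it is the union of $V(G_0)$ and some couples, possibly none.

\begin{lemma}\label{lem:parity}
At every stage, $\sigma(S)\ge2$ for all $S$ with $|S|\ge2$. Every tight set of size at least $3$ is rooted, or is the cherry of $G_0$, or is a cherry created by serving a pair.
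\end{lemma}
\begin{proof}
This holds for $G_0$. Assume that it holds before $(w,c)$ is served. We first note that
\begin{equation}\label{eq:rooted}
\text{every tight set $S_0$ with $w\in S_0$ and $c\in\chi(S_0)$ is rooted.}
\end{equation}
Indeed, $S_0$ is not an edge, since $c$ does not occur at $w$. If $S_0$ is a cherry, then $(w,c)$ is its key. But the keys of the created cherries have been served already, and the key of the cherry in a paw is not wasted. The only cherry left is $V(G_0)$ for even $p$, which is rooted.

Now let $S$ be a set in the new graph, and let $S_0=S\setminus\{y,y'\}$. If $S$ contains exactly one new vertex, then $\sigma(S)=\sigma(S_0)+1$. If it contains both, then
\[\sigma(S)=\sigma(S_0)+2-\mathbf 1[w\in S_0]-\mathbf 1[c\in\chi(S_0)].\]
So $\sigma(S)\ge2$ whenever $|S|\ge2$. A new tight set of size at least $3$ is either $\{w,y,y'\}$, or $S_0\cup\{y,y'\}$ with $S_0$ as in~\eqref{eq:rooted}.
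\end{proof}

By parity, no tight set has size $p$. So the graph is a gadget at every stage.

We next bound the number of steps. A tight set has at most $p^3/2$ vertex--color pairs, and each pair is served at most once. By the proof of Lemma~\ref{lem:parity}, a rooted tight set with $j+1$ couples arises from one with $j$ couples by serving one of its pairs. So at most $(p^3/2)^j$ rooted tight sets have $j$ couples, and $j\le(p-4)/2$ for all of them. By~\eqref{eq:rooted}, the process stops after $k$ steps, where
\[k\le\sum_{0\le j\le(p-4)/2}(p^3/2)^{j+1}\le p^{3p/2-3}.\]
The final graph has at most $p^{3p/2}$ vertices. It has at most $3p^{3p/2-3}$ tight sets of size at least $3$, each with at most $p^4/8$ pairs of colors. Thus $b\le p^{3p/2+1}$.

Add isolated edges, each in a new color, until $e=\lfloor p^{3p}/2\rfloor$. This creates no tight set of size at least $3$, so the result is a gadget, and $b/e\le1/4$. No color appears three times at a vertex and there are $k+1$ cherries, so exactly $2e-(k+1)$ vertex--color pairs are incident. Every other reserved vertex--color pair is wasted, so it is one of the $k$ served pairs. Therefore $a\le2e-1$, and $\gamma\le1-1/(2e)\le1-p^{-3p}$. \qed

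\subsection{Proof of Theorem~\ref{thm:six}}

Let $p=6$. By Lemma~\ref{lem:sixLB} and Theorem~\ref{thm:pack}, it suffices to find gadgets with $\gamma$ arbitrarily close to $\frac56$. We start from many cherries with a common key, and glue copies of this graph so that the edges between different cherries become negligible. The gluing is in the spirit of the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

Let $B$ be the complete graph on $x,u_1,v_1,\dots,u_k,v_k$, where $k\ge2$. Give $xu_i$ and $xv_i$ the \emph{red} color $\alpha_i$. Give all edges $u_iv_i$ the \emph{blue} color $\beta$. Give every other edge its own \emph{gray} color. Let $\mJ$ consist of the following sets of points of $B$:
\begin{itemize}
\item the triples $\{w,w',c\}$, where $ww'$ is a gray edge of color $c$;
\item the pairs $\{w,c\}$, where $c\ne\beta$ and no edge at $w$ has color $c$.
\end{itemize}
Each member of $\mJ$ contains exactly one color, and this color is not $\beta$. No member contains two of the three points of a red or blue edge. Two of the three points of a gray edge lie only in the triple of that edge.

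Let $N$ be large. For $z\in[N]^{\mJ}$ and a point $q$ of $B$, define
\[q^z=\bigl(q,\ (z_J)_{J\in\mJ,\ q\notin J}\bigr),\]
and call $q$ the \emph{type} of $q^z$. Let $B^z$ be the copy of $B$ on the points $q^z$, and let $G$ be the union of these copies. Two points $q^z,q'^z$ together determine all $z_J$ with $\{q,q'\}\not\subseteq J$. So the ends of an edge determine its color, and $G$ is well defined. Vertices of type $u_i$ or $v_i$, and blue edges between them, have \emph{index} $i$.

The same observation describes the color classes. Each red or blue edge lies in exactly one copy, and so in exactly one of the cherries $\{x^z,u_i^z,v_i^z\}$. A red class consists of vertex-disjoint paths $u_i^zx^zv_i^z$. A gray class is a matching. The blue color $\beta^z$ determines $z$, so its class consists of $k$ disjoint edges of $B^z$ with distinct indices. In particular, $G$ has no other cherries. We need three more properties.
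\begin{enumerate}
\item[(P1)] If two distinct vertices of the same type are both incident with some color, then they determine the type of that color.

Indeed, if the color has type $c$, then the two vertices differ only in coordinates $J$ with $c\in J$, and each $J$ contains just one color.

\item[(P2)] Let $c\ne\beta$, and let $G_c$ be the bipartite graph formed by the edges whose color has type $c$. Then distinct components of a color class of type $c$ lie in distinct components of $G_c$.

Indeed, label each vertex of $G_c$ by its coordinates $z_J$, for the pairs $J\in\mJ$ containing $c$. Adjacent vertices of $G_c$ have the same label, and a color and a label determine a component of the color class.

\item[(P3)] Any six vertices contain at most two cherries.

Otherwise three cherries, in copies $z,z',z''$, meet pairwise in three distinct vertices. Any two of these vertices lie in a cherry, so their types are distinct and lie in no common member of $\mJ$. Each two of $z,z',z''$ differ only in coordinates containing the type of their shared vertex. These three sets of coordinates are pairwise disjoint, so $z=z'=z''$. But the cherries of $B^z$ meet only in $x^z$.
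\end{enumerate}
A \emph{bowtie} is the union of two cherries of one copy $B^z$. It is a clique with five vertices and three repeats.

\begin{lemma}\label{lem:six}
If $3\le|S|\le6$ and $S$ is neither a cherry nor a bowtie, then $r(S)\le|S|-3$.
\end{lemma}
\begin{proof}
Say that a type $c\ne\beta$ is \emph{split} if $S$ contains edges from two components of one color class of type $c$. In this case, let $Z$ be the set of vertices of $S$ whose type is incident with $c$ in $B$. Then $|Z|\ge4$. By (P2), $G_c[Z]$ is either a forest with at most $|Z|-2$ edges, or the disjoint union of an edge and a $4$-cycle, and a $4$-cycle has at least two colors. Any other edges in $Z$ are blue edges of one index, and these have distinct colors. Hence $r(Z)\le|Z|-3$.

\emph{Case 1: a gray type $c$ is split.} All edges in $Z$ have color type $c$. Two edges that share a color of another type must together contain two vertices outside $Z$. This is clear if they are disjoint, and it holds for a red path because a cherry has at most one vertex in $Z$. So we are done unless $|Z|=4$ and $S=Z\cup\{y,y'\}$ has size $6$. Then $Z$ consists of two pairs of vertices of equal type, all incident with one color of type $c$.

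If another type were split, then both vertices of one of these pairs would be incident with a common color of that type, contrary to (P1). So all further repeats come from cherries or blue edges. If $y$ or $y'$ has type $x$, then there is no blue repeat, and there is at most one cherry, since a cherry must contain $y$ and $y'$. Otherwise there is no cherry, and each blue repeat uses one of the at most two blue edges from $y$ to $Z$. Thus $r(S)\le1+2=3$.

\emph{Case 2: no gray type is split, but $\alpha_i$ is split.} There are no gray repeats. A red repeat of another type, or a blue repeat, needs two vertices of some index $j\ne i$. So we are done unless $S$ consists of two vertices of type $x$, two of index $i$ and two of index $j$. By (P1) for the vertices of type $x$, the type $\alpha_j$ is not split. Hence the further repeats come from at most one cherry of index $j$ and at most one pair of blue edges. Again $r(S)\le3$.

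\emph{Case 3: no type is split.} Now $r(S)$ is the number of cherries in $S$ plus the number of blue repeats. Let $Y$ be the set of vertices of $S$ not of type $x$. Blue edges of one index form a bipartite graph and have distinct colors. So there is no blue repeat if $|Y|\le3$, at most one if $|Y|\le5$, and at most two if $|Y|=6$. If $Y=S$, there are no cherries and we are done.

Otherwise there is at most one blue repeat, and none if $|S|\le4$. By (P3) there are at most two cherries, and there is at most one if $|S|\le4$. So $r(S)\ge|S|-2$ only if $S$ is a cherry, or if $|S|=5$ and $S$ has two cherries and a blue repeat. In the latter case $Y$ has four vertices of distinct types, and the blue edges of the two cherries have the same color. They therefore lie in one copy, and $S$ is a bowtie.
\end{proof}

By Lemma~\ref{lem:six}, $G$ is a gadget, and every member of $\mT$ lies in a single copy. Let $D=|\mJ|$. Counting red and blue edges gives $e\ge3kN^D$. Pairs of colors are reserved only by cherries, so $b\le kN^D$.

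Exactly $5k+1$ vertex--color pairs of $B$ lie in no member of $\mJ$: the $3k$ incident red pairs and the $2k+1$ pairs containing $\beta$. Every other vertex--color pair of $B$ has at most $N^{D-1}$ images in $G$. Hence $a\le(5k+1)N^D+O_k(N^{D-1})$, and
\[\gamma(G)\le\max\left\{\frac{5k+1}{6k}+O_k\!\left(\frac1N\right),\ \frac1{\sqrt3}\right\}.\]
Letting $N\to\infty$ and then $k\to\infty$ completes the proof. \qed

\end{document}
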